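\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[unicode,pdfborder={0 0 0},final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oF}{\overline{\mathbb{F}}_p}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
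\def\Q{\mathbb Q}
\def\P{\mathbb P}

\begin{document}

\title[Non-algebraic classes in dimension $\ell+2$]{Steenrod operations and non-algebraic classes\\ in dimension $\ell+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\neq\ell$ be prime numbers. For every odd $\ell$, we construct a smooth projective variety of dimension $\ell+2$ over $\oF$, with torsion-free cohomology, on which the $\ell$-adic integral Tate conjecture fails in codimension~$2$. For every $\ell$, we construct a variety of dimension $\ell+2$ over $\F_p$ that carries a geometrically trivial non-algebraic class over each finite field of characteristic~$p$. This improves on examples of Benoist of dimensions $2\ell+2$ (for $\ell\leq 5$) and $2\ell+3$. The obstructions coming from Steenrod operations vanish in all smaller dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Fix two prime numbers $p\neq\ell$. This article is about the smallest dimension in which mod $\ell$ Steenrod operations can detect non-algebraic classes on smooth projective varieties over $\oF$ and over its finite subfields.

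\subsection{The integral Tate conjecture}

The obstruction of Atiyah and Hirzebruch \cite{AH}, which rests on odd degree Steenrod operations, was transferred to $\oF$ in \cite{CTS} and further exploited in \cite{PY,Kameko,Antieau}. Using it, Benoist found a fivefold on which the $2$-adic integral Tate conjecture fails, for every odd $p$ \cite[Theorem~1.2]{Benoist}. He also observed that even degree operations give finer obstructions. For $\ell\in\{2,3,5\}$, this led him to counterexamples of dimension $2\ell+2$ with torsion-free cohomology \cite[Theorem 1.3]{Benoist}. De Jong and Perry \cite{dJP} then gave torsion-free counterexamples for all $\ell$, of dimension $\ell^{\ell}+\ell$ and in codimension $\ell^{\ell}-1$. For odd $\ell$, we are not aware of a published counterexample of dimension $<2\ell+2$, with or without torsion.

\begin{thm}[Theorem \ref{thmA}]
\label{thmAintro}
Let $\ell$ be an odd prime number and let $p\neq\ell$ be a prime number. There exist a smooth projective variety $X$ of dimension $\ell+2$ over~$\oF$ with $H^*(X,\Z_\ell)$ torsion-free, and a class $x\in H^4(X,\Z_\ell(2))$ that is not algebraic although a non-zero multiple of it is. In particular, the $\ell$-adic integral Tate conjecture fails on $X$ in codimension $2$.
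\end{thm}

Taking $\ell=3$ gives a $5$-dimensional counterexample in characteristic $2$, the case left out of \cite[Theorem 1.2]{Benoist}. One also deduces counterexamples for $r$-cycles on $n$-folds whenever $\ell\leq r\leq n-2$ (Corollary \ref{range}), and counterexamples to the integral Hodge conjecture (Remark \ref{Hodge}).

We use Benoist's obstruction in a dual form: if $\eta\in H^2(X,\Z_\ell)$ has degree $0$ on all curves, then $\eta^\ell$ has degree divisible by $\ell$ on all cycles of dimension $\ell$. Related integrality conditions on powers of transcendental classes occur in \cite{Kresch,Hotchkiss,dJP}. What is new is the variety. Instead of approximating a classifying space, we resolve the quotient of an abelian variety by an automorphism of order $\ell$. Passing to the quotient divides intersection numbers by $\ell$, which cancels the factor $\ell$ of $\ell!$ in~$\eta^\ell$. An isogeny lets us choose which classes are Tate and which are transcendental.

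\subsection{Geometrically trivial classes}

Scavia and Suzuki \cite{SS} discovered non-algebraic classes over finite fields that vanish over $\oF$. Benoist showed that they exist over every finite field, in dimension $2\ell+3$ \cite[Theorem 1.4]{Benoist}. For $\ell=2$, there are examples of dimension $4$ over suitable finite fields of any odd characteristic \cite[Theorem 1.5]{SS}.

\begin{thm}[Theorem \ref{thmB}]
\label{thmBintro}
Let $p\neq \ell$ be prime numbers. There exists a smooth projective geometrically connected variety $X$ of dimension $\ell+2$ over $\F_p$ such that, for every finite subfield $\F$ of $\oF$, the group
$$\Ker\big(H^4(X_{\F},\Z_\ell(2))\to H^4(X_{\oF},\Z_\ell(2))\big)$$
contains a non-algebraic class of order $\ell$.
\end{thm}

This variety is fibred over a threefold, and its generic fibre is a Severi--Brauer variety of dimension $\ell-1$. It satisfies $H^3_{\nr}(X_\F,\Q_\ell/\Z_\ell(2))\neq0$. By theorems of Parimala and Suresh \cite{PS} and of Pirutka \cite{Pirutka}, this cannot happen for such a fibration over a surface. The same variety also extends the torsion example of \cite[Theorem 1.2]{Benoist} from $\ell=2$ to all primes.

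\begin{thm}[Theorem \ref{thmC}]
\label{thmCintro}
Let $p\neq\ell$ be prime numbers. There exists a smooth projective variety $Y$ of dimension $\ell+3$ over $\oF$ with a non-algebraic class of order~$\ell$ in $H^4(Y,\Z_\ell(2))$.
\end{thm}

\subsection{Optimality}

None of these three dimensions can be lowered by the same obstructions (Proposition \ref{optimal}). Over $\oF$, all the obstructions of \cite[Corollary~3.11]{Benoist} vanish in dimension $\leq \ell+1$, and they vanish on torsion classes in dimension $\ell+2$.

This is a statement about Steenrod operations. We do not prove that the $\ell$-adic integral Tate conjecture holds in dimension $\leq\ell+1$, even assuming the rational Tate conjecture. For $1$-cycles, that implication is a theorem of Schoen \cite{Schoen}. Let us also point out that our proof of Theorem \ref{thmAintro} does not apply to $\ell=2$.

\subsection{Conventions}

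We set $k:=\oF$. Cohomology is \'etale, except for complex varieties, where it is singular. A class with $\Z_\ell$ or $\Z/\ell$ coefficients is \emph{algebraic} if it is a linear combination of cycle classes with those coefficients. A class in $H^{2c}(X,\Z_\ell(c))$, for $X$ over $k$, is \emph{Tate} if it is fixed by some power of the Frobenius of a model of~$X$ over a finite field. The integral Tate conjecture asserts that Tate classes are algebraic.

Over $k$, we fix an isomorphism $\Z_\ell\simeq\Z_\ell(1)$ and omit twists when the Galois action plays no role. We write $\int_X$ for the trace map of $X_k$, $\rho$ for reduction modulo~$\ell$, $\beta$ for the Bockstein, and $P^1$ for the first Steenrod power, with $P^1:=\Sq^2$ if $\ell=2$. We set $Q:=\beta P^1\beta$. We make use of quotient stacks by finite \'etale group schemes. In any bounded range of degrees their cohomology is that of a smooth variety (the Borel construction), so that purity, Gysin maps and Steenrod operations are available.

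\section{Obstructions to algebraicity}

In this section, we put the obstructions of \cite{Benoist} in the numerical form in which we will apply them (\S\ref{parclosed} and \S\ref{parfinite}), and we find a range in which they vanish (\S\ref{parvanish}).

\subsection{Cycles of dimension \texorpdfstring{$\ell$}{l}}
\label{parclosed}

Let $X$ be a smooth projective connected variety of dimension $n$ over $k$. We need two facts. First, Steenrod operations preserve the algebraic classes in $H^*(X,\Z/\ell)$ \cite[Proposition 3.7]{Benoist}. Second, there is an algebraic class $v\in H^{2\ell-2}(X,\Z/\ell)$ such that $\int_XP^1(\xi)=\int_Xv\,\xi$ for all $\xi$ of degree $2n-2\ell+2$. This is the Wu theorem \cite[Theorem 2.5 and Lemma 2.4]{Benoist} for the structural morphism of $X$. Combined with the Cartan formula, it gives
\begin{equation}
\label{Wu}
\int_X\rho(x\,\eta^\ell)=\int_X\big(v\,\rho(x)-P^1\rho(x)\big)\,\rho(\eta)
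\end{equation}
for all $x\in H^{2n-2\ell}(X,\Z_\ell)$ and $\eta\in H^2(X,\Z_\ell)$.

\begin{lem}
\label{obstruction}
Assume that $\eta\in H^2(X,\Z_\ell)$ has degree $0$ on every curve of $X$. Then $\int_Xx\,\eta^\ell\in\ell\Z_\ell$ for every algebraic class $x\in H^{2n-2\ell}(X,\Z_\ell)$.
\end{lem}

\begin{proof}
By the two facts above, $v\,\rho(x)-P^1\rho(x)$ is the class of a $1$-cycle. The right-hand side of (\ref{Wu}) is therefore zero.
\end{proof}

\subsection{Finite fields}
\label{parfinite}

The next criterion is extracted from the proof of \cite[Theorem~4.12]{Benoist}, which builds on \cite{SS}.

\begin{lem}
\label{criterion}
Let $X$ be a smooth projective geometrically connected variety of dimension $\ell+2$ over a finite field $\F\subset k$. Assume that there exist $z\in H^2(X,\bmu_\ell)$ and $z'\in H^2(X_k,\Z/\ell)$ with $\int_Xz\,Q(z')\neq0$. Then the kernel of the pull-back map $H^4(X,\Z_\ell(2))\to H^4(X_k,\Z_\ell(2))$ contains a non-algebraic class of order $\ell$.
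\end{lem}

\begin{proof}
Let $F$ be the Frobenius. The Hochschild--Serre spectral sequence gives maps $\psi:H^{q-1}(X_k,-)\to H^q(X,-)$. Their kernel is the image of $F-\Id$, and their image is the group of classes that vanish on $X_k$. With coefficients $\bmu_\ell^{\otimes 2}$, they commute with $\beta P^1$ up to sign (see \cite[\S 3]{SS} and \cite[proof of Theorem 4.12]{Benoist}).

View $z'$ in $H^2(X_k,\bmu_\ell^{\otimes2})$. Since $3\equiv\ell+2$ modulo $\ell-1$, pairing with $z$ is an $F$-invariant linear form on $H^{2\ell+2}(X_k,\bmu_\ell^{\otimes2})$. Hence $\psi(Q(z'))\neq0$. Let $\sigma\in H^3(X_k,\Z_\ell(2))$ be the integral Bockstein of $z'$, so that $\ell\sigma=0$ and $\rho(\sigma)=\beta(z')$. The class $x:=\psi(\sigma)$ is killed by $\ell$, vanishes on $X_k$, and satisfies $\beta P^1\rho(x)\neq0$.

Suppose that $x$ is algebraic. Let $\varpi\in H^1(\F,\Z/\ell)$ be the class of \cite[\S2.3]{Benoist}; note that $\varpi^2=0$. By \cite[Propositions 3.7 (ii) and 3.12 (i)]{Benoist}, the class $P^1\rho(x)$ is algebraic. By \cite[Lemma 3.5]{Benoist}, its Bockstein is then a multiple of $\varpi\cdot P^1\rho(x)$. Both factors of this product vanish on $X_k$. As $\F$ has cohomological dimension $1$, the product is zero, which is a contradiction.
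\end{proof}

\subsection{Vanishing of the obstructions}
\label{parvanish}

\begin{prop}
\label{optimal}
Let $X$ be a smooth projective connected variety of dimension~$n$ over $k$.
\begin{enumerate}[(i)]
\item Let $x\in H^{2c}(X,\Z_\ell(c))$ be a Tate class. Assume that $n\leq\ell+1$, or that $n=\ell+2$ and $x$ is torsion. Then Steenrod operations of odd degree kill~$\rho(x)$, and those of even degree send it to reductions of Tate classes.
\item If $n\leq\ell+1$, then $\beta P^1$ vanishes on $H^3(X,\Z/\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (ii) holds because $\beta P^1$ lands in degree $2\ell+2\geq 2n$, and because $H^{2n}(X,\Z_\ell)$ is torsion-free.

We prove (i). If $c\leq1$, the algebra generated by $\rho(x)$ is stable under Steenrod operations, and we are done. Assume that $c\geq2$, so that $n-c\leq\ell$. As all classes of degree $2n$ are algebraic, it suffices to consider operations of degree $d$ with $0<d<2(n-c)\leq 2\ell$. On reductions of integral classes, such an operation acts as a multiple of $P^1$ (if $d=2\ell-2$), as a multiple of $\beta P^1$ (if $d=2\ell-1$), and as zero otherwise. Only the case $n-c=\ell$ remains, and there $x$ is torsion.

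Since $v$ lifts to an integral class, (\ref{Wu}) shows that $P^1\rho(x)$ is orthogonal to $\rho(H^2(X,\Z_\ell))$. This orthogonal contains the reduction of the torsion subgroup of $H^{2n-2}(X,\Z_\ell)$. By Poincar\'e duality both groups have the cardinality of $H^3(X,\Z_\ell)[\ell]$, so they are equal. Thus $P^1\rho(x)$ is the reduction of a torsion class, which is Tate, and $\beta P^1\rho(x)=0$.
\end{proof}

\section{Torsion-free counterexamples to the integral Tate conjecture}

In this section, $\ell$ is odd and $G=\langle g\rangle$ is a cyclic group of order $\ell$. We resolve quotients of abelian varieties by $G$ in \S\ref{parquot}, construct the relevant classes in an exterior algebra in \S\ref{parlinear}, and prove Theorem \ref{thmAintro} in \S\ref{parproofA}.

We denote by $O$ the ring of integers of a finite extension of the fraction field of the Witt ring $W(k)$, together with an embedding $O\subset\C$.

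\subsection{Cyclic quotients of abelian varieties}
\label{parquot}

Toric resolutions and the equivariant spectral sequence were used by Menet \cite{Menet} to study the integral cohomology of quotients by groups of prime order. We use the same tools.

\begin{prop}
\label{resolution}
Let $\cA$ be a projective abelian scheme over $O$ on which $G$ acts by group automorphisms, with fixed locus of codimension $m\geq2$. There exist a smooth projective $O$-scheme $\cX$ and a morphism $\nu:\cX\to\cA/G$, birational on each fibre, such that $H^*(\cX(\C),\Z)$ is torsion-free.
\end{prop}

\begin{proof}
\setcounter{Step}{0}
We proceed in three steps.

\begin{Step}
Construction of $\cX$.
\end{Step}

As $\ell$ is invertible in $O$, the fixed locus $\cZ:=\cA^G$ is smooth, $\cB:=(g-1)\cA$ is an abelian subscheme of relative dimension $m$, the group $H:=\cB^G=\cB\cap\cZ$ is finite and constant, and $\cA=(\cB\times\cZ)/H$.

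Choose local coordinates at the origin of $\cB$ that are eigenvectors for $G$. They identify $\cB/G$, \'etale-locally, with $\A^m/G$, where $G$ acts diagonally, and freely away from the origin. Let $R\to\A^m/G$ be a projective toric resolution that is an isomorphism away from the origin. It is the blow-up of a monomial ideal cosupported at the origin. Pull this ideal back to a neighbourhood of the origin of $\cB/G$, move it to the other singular points by translations in $H$, and blow up. The result is a smooth projective $O$-scheme $\widetilde{\cB}$ with an $H$-equivariant morphism to $\cB/G$. As $H$ acts freely on~$\cZ$, the scheme $\cX:=(\widetilde{\cB}\times\cZ)/H$ is smooth and projective over $O$.

\begin{Step}
Comparison with equivariant cohomology.
\end{Step}

Write $A$, $Z$, $X$ and $R$ for the spaces of complex points, and use $\Z$ coefficients. Let $A_2\subset A$ be a $G$-stable closed tubular neighbourhood of $Z$, which is the product of $Z$ by a small ball in the above coordinates. Let $X_2:=\nu^{-1}(A_2/G)$, and let $X_1$ be the closure of its complement. Then $X_2$ is homotopy equivalent to $Z\times R$, and $\partial X_1=Z\times L$, where $L=S^{2m-1}/G$ is a lens space.

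Since $R$ is proper over $\C^m/G$, a general one-parameter subgroup of the torus with positive weights has isolated fixed points on $R$, and all its orbits have limits. By the Bia{\l}ynicki-Birula decomposition, $R$ is paved by affine spaces. So $H^*(R)$ is torsion-free and concentrated in even degrees. In particular $H^*(X_2)$ is torsion-free.

The ring $H^{\mathrm{even}}(L)$ is the image of $H^*(BG)$. It is generated by the first Chern class of an algebraic line bundle on $(\C^m\setminus\{0\})/G$. This line bundle extends to the smooth variety $R$, so $H^{\mathrm{even}}(L)$ is also the image of $H^*(R)$. By the K\"unneth formula, $H^*(X_2)$ and $H^*_G(A_2)$ have the same image in $H^*(\partial X_1)$. Now consider the exact sequences
\begin{gather*}
H^{q-1}(X_2)\to H^q(X,X_2)\to H^q(X)\to H^q(X_2),\\
H_G^{q-1}(A_2)\to H_G^q(A,A_2)\to H_G^q(A)\to H_G^q(A_2).
\end{gather*}
By excision, both second terms are $H^q(X_1,\partial X_1)$. Both first arrows factor through the boundary map of $(X_1,\partial X_1)$, so they have the same image. Hence
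$$\Ker\big(H^*(X)\to H^*(X_2)\big)\simeq I:=\Ker\big(H_G^*(A)\to H^*_G(A_2)\big),$$
and it remains to see that $I$ is torsion-free.

\begin{Step}
The group $I$ is torsion-free.
\end{Step}

For any $\Z[G]$-lattice $\Lambda$, the integral Hochschild--Serre spectral sequence of $\Lambda\rtimes G$ degenerates at $E_2$ \cite[Theorem 1.1 and \S4]{AGPP}. For $\Lambda=H_1(A)$, this is the spectral sequence $H^i(G,H^j(A))\Rightarrow H_G^{i+j}(A)$. Multiplication by a generator $t$ of $H^2(G,\Z)$ is injective on the terms with $i\geq1$. It is therefore injective on the kernel of $H^*_G(A)\to H^*(A)$. On the other hand, $I$ is killed by a power of $t$, since it is a quotient of $H^*(X_1,\partial X_1)$, which vanishes in large degrees. So $I$ injects into the torsion-free group $H^*(A)$.
\end{proof}

\subsection{Two classes in an exterior algebra}
\label{parlinear}

Let $\Lambda$ be the free $\Z_\ell$-module of rank $2\ell+4$ with basis
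$$(e_i)_{i\in\Z/\ell},\quad (f_i)_{i\in\Z/\ell},\quad c_1,\ c_2,\ c_3,\ c_4.$$
Let $g$ act by $e_i\mapsto e_{i+1}$, $f_i\mapsto f_{i+1}$ and $c_j\mapsto c_j$, and set $V:=\Lambda\otimes\Q_\ell$. We denote the exterior product by juxtaposition. Let $M\subset(\bigwedge\Lambda)^G$ be the $\Z_\ell$-subalgebra generated by $\Lambda^G$ and by the norms $\sum_{i\in\Z/\ell}g^i\omega$, for $\omega\in\bigwedge\Lambda$. It contains $\ell(\bigwedge\Lambda)^G$. Recall that the only irreducible $\Q_\ell[G]$-modules are $\Q_\ell$ and $U:=\Q_\ell(\zeta_\ell)$.

Given a decomposition
\begin{equation}
\label{decomposition}
V=V_+\oplus V_-\oplus V'_+\oplus V'_-,
\end{equation}
we write $\bigwedge^2V=N\oplus T$, where $N:=V_+V_-\oplus V'_+V'_-$ and $T$ is the sum of the other graded pieces. These will be the algebraic and the transcendental parts of $H^2$.

\begin{lem}
\label{linear}
There exist a $G$-stable decomposition (\ref{decomposition}) with $V_{\pm}\simeq\Q_\ell^2\oplus U$ and $V'_\pm\simeq\Q_\ell$, and elements $\xi,\eta\in M$ of degrees $4$ and $2$, such that:
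\begin{enumerate}[(i)]
\item $\xi$ is a sum of products of two elements of $N$;
\item $\eta\in T$;
\item $\xi\,\eta^\ell$ is $\ell$ times a generator of $\bigwedge^{2\ell+4}\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $y:=\sum_ie_if_i$ is a norm, so
$$\eta:=c_3c_4+y\quad\textrm{and}\quad\xi_0:=c_1c_2(c_3c_4-y)$$
belong to $M$. One has $\eta^\ell=y^\ell+\ell\, y^{\ell-1}c_3c_4$ and $y^{\ell+1}=0$, whence
\begin{equation}
\label{degree}
\xi_0\,\eta^\ell=(1-\ell)\,c_1c_2c_3c_4\,y^\ell=(1-\ell)\,\ell!\;c_1c_2c_3c_4\prod_ie_if_i.
\end{equation}
We will choose (\ref{decomposition}) so that (ii) holds and a small perturbation of $\xi_0$ satisfies (i).

Write $V=V^G\oplus V_1$ with $V_1\simeq U^2$, and set $d_1:=\frac1\ell\sum_ie_i$ and $d_2:=\sum_if_i$. Then $y=d_1d_2+y_1$, where $y_1\in\bigwedge^2V_1$ is a non-degenerate $G$-invariant alternating form on $V_1^\vee$. There exists $u\in V_1^\vee$ with $y_1(u,gu)\neq0$. Indeed, otherwise polarization would give $y_1(u,(g-g^{-1})u')=0$ for all $u$ and $u'$, which is impossible because $\ell$ is odd. The submodule generated by $u$ is irreducible, and the restriction of $y_1$ to it is non-zero, hence non-degenerate. Taking its orthogonal and dualizing, we obtain
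$$V_1=U_+\oplus U_-\quad\textrm{and}\quad y_1=y_++y_-,\quad\textrm{with }U_\pm\simeq U\textrm{ and }y_\pm\in({\textstyle\bigwedge^2}U_\pm)^G.$$

Next, complete $c_1,c_2$ to a basis of $V^G$ by
$$s_1:=c_3+d_1,\quad s_2:=\tfrac12(c_4-d_2),\quad w_+:=c_3-d_1,\quad w_-:=\tfrac12(c_4+d_2).$$
Expanding shows that
\begin{equation}
\label{identities}
s_1s_2+w_+w_-=c_3c_4-d_1d_2\quad\textrm{and}\quad s_1w_-+w_+s_2=c_3c_4+d_1d_2.
\end{equation}
For $\varepsilon\in\Q_\ell^*$, set $v_1:=c_1+\varepsilon s_1$, $v_2:=c_2+\varepsilon s_2$, and
$$V_+:=\langle v_1,v_2\rangle\oplus U_+,\quad V_-:=\langle c_1,c_2\rangle\oplus U_-,\quad V'_\pm:=\langle w_\pm\rangle.$$
As $s_1,s_2\in V_+\oplus V_-$, the element $\eta=s_1w_-+w_+s_2+y_++y_-$ lies in $T$. Define
$$\xi:=\varepsilon^{-2}c_1c_2v_1v_2+c_1v_2w_+w_--v_1v_2\,y_--c_1c_2\,y_+.$$
This element is $G$-invariant, and each of its four terms satisfies (i). The first term equals $c_1c_2s_1s_2$. By (\ref{identities}), the limit of $\xi$ as $\varepsilon\to0$ is therefore
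$$c_1c_2(s_1s_2+w_+w_--y_1)=\xi_0.$$
Choose $\varepsilon$ so small that $\xi-\xi_0\in\ell^2(\bigwedge^4\Lambda)^G$. Then $\xi\in M$, and (iii) follows from~(\ref{degree}).
\end{proof}

\subsection{The counterexample}
\label{parproofA}

\begin{thm}
\label{thmA}
Assume that $\ell$ is odd. There exist a smooth projective variety~$X$ of dimension $\ell+2$ over $\oF$ with $H^*(X,\Z_\ell)$ torsion-free, and a class $x\in H^4(X,\Z_\ell(2))$ that is not algebraic although a non-zero multiple of it is.
\end{thm}

\begin{proof}
\setcounter{Step}{0}
We keep the notation of Lemma \ref{linear}.

\begin{Step}
An abelian scheme with cohomology $\bigwedge\Lambda$.
\end{Step}

Choose distinct imaginary quadratic fields $K$ and $K'$ in which both $p$ and $\ell$ split. For $O$ large enough, there are elliptic curves $E$ and $E'$ over $O$ with complex multiplication by $K$ and $K'$. Their reductions are ordinary. Choose models of these reductions over a finite field with $q$ elements, and let $\pi_\pm\in K$ and $\pi'_\pm\in K'$ be the Frobenius eigenvalues. We view them in $\Q_\ell$. No positive power of any of them is rational. Since $\pi_+\pi_-=\pi'_+\pi'_-=q$ and $K\cap K'=\Q$, no quotient of two of these four numbers is a root of unity.

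Let $G$ act on $\Ker(\Sigma:E^\ell\to E)\simeq E^{\ell-1}$ by cyclic permutations, and on
$$\cA_0:=E^{\ell-1}\times E^2\times E'$$
through the first factor. The Frobenius eigenspaces of $H^1(\cA_{0,k},\Q_\ell)$ for $\pi_\pm$ are isomorphic to $\Q_\ell^2\oplus U$, and those for $\pi'_\pm$ to $\Q_\ell$. We may thus identify $H^1(\cA_{0,k},\Q_\ell)$ with $V$ as a $G$-module, in such a way that (\ref{decomposition}) is the eigenspace decomposition. After rescaling this identification, we have $\Lambda\subset H^1(\cA_{0,k},\Z_\ell)$. This sublattice corresponds to a $G$-equivariant \'etale isogeny $\cA_0\to\cA$ over $O$, of $\ell$-power degree, with $H^*(\cA_k,\Z_\ell)=\bigwedge\Lambda$.

Frobenius acts trivially on $N(1)$, so $N$ is spanned by divisor classes \cite{Tate}. None of its eigenvalues on $T(1)$ is a root of unity.

\begin{Step}
Descending $\xi$ and $\eta$.
\end{Step}

The fixed locus of $G$ in $\cA$ has codimension $\ell-1\geq2$. Let $\nu:\cX\to\cA/G$ be given by Proposition \ref{resolution}, and set $X:=\cX_k$. By smooth and proper base change and Artin's comparison theorem, we may identify the $\ell$-adic cohomology rings of $\cA_k$ and $X$ with those of $\cA(\C)$ and $\cX(\C)$. In particular $H^*(X,\Z_\ell)$ is torsion-free.

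Let $h:\cA(\C)\to\cA(\C)/G$ be the quotient map. With $\Q_\ell$ coefficients, $h^*$ is an isomorphism onto the invariants. We get a ring morphism
$$\varphi:=\nu^*\circ(h^*)^{-1}:({\textstyle\bigwedge} V)^G\to H^*(X,\Q_\ell),\quad\textrm{with}\quad\int_X\varphi(\omega)=\frac1\ell\int_{\cA_k}\omega.$$
By the projection formula, $\ell\varphi$ is induced by the graph of the rational map $\cA\dashrightarrow\cX$. Specializing this correspondence to $k$ shows that $\varphi$ commutes with a power of Frobenius, and preserves the $\Q_\ell$-span of algebraic classes.

With $\Z_\ell$ coefficients, the image of $h^*$ contains all norms, as one sees from the transfer $\sum_ig^i:h_*\Z_\ell\to(h_*\Z_\ell)^G=\Z_\ell$. It also contains $\Lambda^G$, because this group is the $H^1$ of the abelian variety $\cA(\C)/(g-1)\cA(\C)$, onto which $\cA(\C)/G$ maps. Hence $\varphi(M)\subset H^*(X,\Z_\ell)$. In particular, $x:=\varphi(\xi)$ and $\varphi(\eta)$ are integral classes.

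\begin{Step}
The class $x$ is not algebraic.
\end{Step}

A non-zero multiple of $x$ is algebraic by Lemma \ref{linear} (i). The degree on a curve of $X$ is a linear form on $H^2(X,\Q_\ell(1))$ that is invariant under a power of Frobenius. It therefore vanishes on $\varphi(T^G)$, which contains $\varphi(\eta)$ by Lemma \ref{linear} (ii). Finally,
$$\int_Xx\,\varphi(\eta)^\ell=\frac1\ell\int_{\cA_k}\xi\,\eta^\ell\in\Z_\ell^*$$
by Lemma \ref{linear} (iii). Lemma \ref{obstruction} shows that $x$ is not algebraic.
\end{proof}

\begin{cor}
\label{range}
Assume that $\ell$ is odd and that $\ell\leq r\leq n-2$. The $\ell$-adic integral Tate conjecture for cycles of dimension $r$ fails on some smooth projective variety of dimension $n$ over $\oF$ with torsion-free $\ell$-adic cohomology.
\end{cor}

\begin{proof}
Consider the Tate class $x\times1\times[\mathrm{pt}]$ on $X\times\P^{r-\ell}\times\P^{n-r-2}$. Multiplying it by $1\times[\mathrm{pt}]\times1$ and pushing forward to $X$ gives back $x$, so it is not algebraic.
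\end{proof}

\begin{rem}
\label{Hodge}
Since $E$ and $E'$ have complex multiplication, $N$ is already spanned by divisor classes over $\C$. So a non-zero multiple of $x$ is algebraic on $\cX_\C$, while $x$ is not, by specialization. The cokernel of $\CH^2(\cX_\C)\to H^4(\cX(\C),\Z)$ thus has an element of order $\ell$, and $\cX_\C$ fails the integral Hodge conjecture.
\end{rem}

\section{Geometrically trivial classes over all finite fields}

In this section, $\ell\neq p$ is arbitrary and varieties are defined over $\F_p$ unless otherwise stated. We construct a variety satisfying the hypothesis of Lemma \ref{criterion}. It is a Severi--Brauer fibration with disconnected discriminant, and the classes $z$ and $z'$ arise as in the work of Artin and Mumford \cite{AM}. The fibration carries an action of $\bmu_\ell$, which reduces the computation of $\int z\,Q(z')$ to one on a threefold.

\subsection{Models of Severi--Brauer varieties}

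The next lemma is a form of Artin's construction \cite{Artin}. We include a proof in order to keep track of the group action.

\begin{lem}
\label{model}
Let $\pi:Z'\to Z$ be a Galois cover with group $\Z/\ell$ between smooth projective geometrically connected varieties, with smooth branch divisor $D$. There exist a smooth projective geometrically connected variety $W$, a morphism $W\to Z$ and an action of $\bmu_\ell$ on $W$ over $Z$, with the following properties.
\begin{enumerate}[(i)]
\item Over $Z\setminus D$, the variety $W$ is the projective bundle $\P(\pi_*\cO_{Z'})$.
\item The inverse image of $D$ is a normal crossing divisor. Its smooth locus is equivariantly isomorphic to $\bmu_\ell\times W_0$, for some variety $W_0$.
\item The fixed locus is isomorphic to $Z'$ over $Z$. Its normal bundle is a sum of line bundles $N_1\oplus\dots\oplus N_{\ell-1}$, where $\bmu_\ell$ acts on $N_j$ with weight $j$.
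\end{enumerate}
The construction commutes with smooth base change on $Z$.
\end{lem}

\begin{proof}
Let $D'\subset Z'$ be the reduced ramification divisor, and set $E_i:=\pi_*\cO_{Z'}(-iD')$ for $i\in\Z$. Then $E_{i+1}\subset E_i$ and $E_{i+\ell}=E_i(-D)$. Let $W\subset\prod_{i=0}^{\ell-1}\P(E_i)$, the product being over $Z$, be the closed subscheme parametrizing families of invertible quotients $q_i:E_i\to L_i$, with $q_{i+\ell}=q_i\otimes\cO(-D)$, such that each $E_{i+1}\to E_i$ induces a map $x_i:L_{i+1}\to L_i$. Assertion (i) is clear.

Locally on $Z_k$, write $\pi_*\cO_{Z'}=\cO_Z[s]/(s^\ell-f)$, where $f$ is an equation of $D$ and $s$ is an eigenvector of the Galois group. Then $E_i$ has basis $s^i,\dots,s^{i+\ell-1}$. Use $f$ to identify $L_{i+\ell}$ with $L_i$, and set $v_i:=q_i(s^i)$. One has
$$x_0\cdots x_{\ell-1}=f\quad\textrm{and}\quad q_i(s^j)=x_i\cdots x_{j-1}v_j\ \textrm{ for }i\leq j<i+\ell.$$
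Conversely, any family $(L_i,x_i,v_i)_{i\in\Z/\ell}$ satisfying the first equation defines compatible maps $q_i$ by the second one, and their surjectivity is an open condition. So, locally on $Z_k$, a $\mathbf G_m^\ell$-torsor over $W_k$ is open in the smooth hypersurface $\{x_0\cdots x_{\ell-1}=f\}$ of $Z_k\times\A^{2\ell}$. It follows that $W$ is smooth and that the inverse image of $D$ is the normal crossing divisor with branches $\{x_i=0\}$. In view of (i), $W$ is geometrically connected.

For $\zeta\in\bmu_\ell(k)$, choose $\phi\in k(Z')^*$ on which $1\in\Z/\ell$ acts by $\zeta$. It is unique up to $k(Z)^*$. Multiplication by $\phi$ thus defines a Galois-equivariant action of $\bmu_\ell(k)$ on the generic fibre of $W_k\to Z_k$. Locally one may take $\phi=s^m$, where $\zeta\mapsto m$ is an isomorphism $\bmu_\ell(k)\simeq\Z/\ell$. Then $\zeta$ shifts the indices of $(L_i,x_i,v_i)$ by $m$. Hence the action is regular on $W$. It permutes the branches simply transitively, so (ii) holds with $W_0$ the locus where $x_0$ vanishes and the other $x_i$ do not.

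At a fixed point, the $v_i$ are either all zero, which surjectivity forbids, or all non-zero. The open set where they are all non-zero is $\{x_0\cdots x_{\ell-1}=f\}\subset Z_k\times\A^\ell$, with the cyclic permutation action. Its fixed locus is given by $x_0=\dots=x_{\ell-1}$. The morphism $Z'\to W$ defined by the quotients $\pi^*E_i\to\cO_{Z'}(-iD')$ reads $x_i=s$, so it is an isomorphism onto this locus. Each non-trivial character occurs once in the normal space. This proves (iii).
\end{proof}

\subsection{Two lemmas on curves}

Our threefold will be a fibre product of two isotrivial families of curves with cyclic monodromy of order $\ell^2$. For $\ell=2$, compare with the diagonal quotients used by Benoist and Ottem in \cite[\S5]{BO}.

Let $C\to\P^1_k$ be a connected Galois cover whose group $H$ is cyclic of order $\ell^2$, with branch locus $\Sigma$. Let $I_P\subset H$ be the inertia group at $P\in\Sigma$. By Abhyankar's lemma, every class in $H^1(\P^1_k\setminus\Sigma,\Z/\ell)$ extends to the stack $[C/H]$. The restriction of the extension to $BI_P$ is non-zero if and only if the original class is ramified at~$P$.

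\begin{lem}
\label{flux}
Let $b,b'\in H^1(\P^1_k\setminus\Sigma,\Z/\ell)$. Assume that there is exactly one point $P\in\Sigma$ with $|I_P|=\ell$ at which both $b$ and $b'$ are ramified. Then the image of $b\,\beta(b')$ by the pushforward $H^3([C/H],\Z/\ell)\to H^1(H,\Z/\ell)$ is non-zero.
\end{lem}

\begin{proof}
Let $i_P:BI_P\to[C/H]$ be the inclusion. As $H^3(\P^1_k\setminus\Sigma,\Z/\ell)=0$, the Gysin sequence gives $b\,\beta(b')=\sum_{P\in\Sigma}i_{P*}(c_P)$ with $c_P\in H^1(I_P,\Z/\ell)$. The restriction of this class to $BI_P$ is the product of $c_P$ by the first Chern class of a faithful character of $I_P$. Multiplication by this Chern class is injective on $H^1(I_P,\Z/\ell)$. So $c_P\neq0$ if and only if $b\,\beta(b')$ is non-zero on $BI_P$.

If $|I_P|=\ell^2$, then $\beta$ vanishes on $H^1(I_P,\Z/\ell)$, and $c_P=0$. If $|I_P|=\ell$, then $c_P\neq0$ exactly when $b$ and $b'$ are both ramified at $P$. The pushforward of $b\,\beta(b')$ is therefore the corestriction of a non-zero character of the subgroup $\ell H\subset H$. It is non-zero because the transfer $H\to\ell H$, which is multiplication by $\ell$, is surjective.
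\end{proof}

\begin{lem}
\label{base}
There exist a smooth projective geometrically connected curve $B$ over $\F_p$ and classes $\theta_1\in H^1(B,\bmu_{\ell^2})$ and $\theta_2\in H^1(B,\Z/\ell^2)$ such that $\int_B\theta_1\theta_2$ is invertible in $\Z/\ell^2$.
\end{lem}

\begin{proof}
The modular curve classifying elliptic curves with a symplectic isomorphism $E[\ell^2]\simeq\bmu_{\ell^2}\times\Z/\ell^2$ is geometrically irreducible over $\F_p$. By the Weil bounds, there is such an elliptic curve $E$ over $\F_{p^m}$ for some $m$ prime to $\ell$. Multiplication by $\ell^2$ is an $E[\ell^2]$-torsor over $E$, and the two components of its class have a cup product of invertible degree. Now view $E$ as an $\F_p$-scheme. The scheme $E\times_{\F_p}k$ is a disjoint union of $m$ conjugate curves $E_i$, and the total degree is still invertible.

Let $J$ be the Weil restriction of $E$ to $\F_p$, so that $J_k=\prod_iE_i$. Pull our two classes back by the projection $J_{\F_{p^m}}\to E$, and corestrict them to classes $\theta_1$ and $\theta_2$ on $J$. The inclusions $E_i\to J_k$ of the factors descend to an $\F_p$-morphism $E\to J$, along which $\theta_1$ and $\theta_2$ pull back to the original classes over $k$. Lift this morphism to a closed immersion $E\to J\times\P^n$, with $n\geq2$.

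By Poonen's theorem \cite[Theorem 1.1]{Poonen2}, a smooth curve in a smooth projective variety of dimension $\geq3$ over a finite field lies in a smooth hypersurface section. So $E$ lies in a smooth complete intersection surface $S\subset J\times\P^n$, which is geometrically connected. Choose a divisor $L$ on $S$ such that $E+\ell L$ is very ample. By \cite[Theorem 1.1]{Poonen1}, there is a smooth curve $B\in|d(E+\ell L)|$ for all $d\gg0$; take $d$ prime to $\ell$. Being ample, $B$ is geometrically connected. The degree of $\theta_1\theta_2$ on $B$ is congruent modulo $\ell$ to $d$ times its degree on $E$.
\end{proof}

\subsection{The construction}

\begin{prop}
\label{pairing}
There exist a smooth projective geometrically connected variety~$X$ of dimension $\ell+2$ over $\F_p$, and classes $z\in H^2(X,\bmu_\ell)$ and $z'\in H^2(X_k,\Z/\ell)$, such that $\int_Xz\,Q(z')\neq0$.
\end{prop}

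\begin{proof}
\setcounter{Step}{0}
There are four steps.

\begin{Step}
Two covers of $\P^1$.
\end{Step}

Let $C_1\to\P^1$ be the cover with group $H_1:=\bmu_{\ell^2}$ defined by $w^{\ell^2}=u(u-1)^\ell$. Its inertia groups have order $\ell^2$ at $0$ and $\infty$, and order $\ell$ at $1$. Let $a$ be the Kummer class of $u-1$, with $\bmu_\ell$ coefficients. Lemma \ref{flux} applies to $C_1$ and to the pair $(a,a)$.

Let $P_0$ and $P_1$ be distinct closed points of $\P^1$ whose degrees are divisible by $\ell^2\,[\F_p(\bmu_{\ell^2}):\F_p]$. For $n\in\{\ell,\ell^2\}$, consider the exact sequence
$$H^1(\P^1\setminus P_i,\Z/n)\to H^0(P_i,\Z/n(-1))\to H^2(\P^1,\Z/n)=H^0(\F_p,\Z/n(-1)).$$
By the choice of the degrees, the middle group is cyclic of order $n$, and the right arrow, which is the trace, vanishes. So there exist classes $b_0\in H^1(\P^1\setminus P_0,\Z/\ell^2)$ and $b\in H^1(\P^1\setminus P_1,\Z/\ell)$ that are totally ramified at $P_0$ and at $P_1$ respectively. Let $C_2\to\P^1$ be the cover with group $H_2:=\Z/\ell^2$ defined by the sum of $b_0$ and of the image of $b$ under $\Z/\ell\hookrightarrow\Z/\ell^2$. Its inertia groups have order $\ell^2$ above $P_0$ and $\ell$ above~$P_1$. Over $k$, let $b'$ be the mod $\ell$ Kummer class of a function with one simple zero, lying above $P_1$, and one simple pole, lying above $P_0$. Lemma \ref{flux} applies to $C_2$ and to the pair $(b,b')$. Both $C_1$ and $C_2$ are geometrically connected, as they have totally ramified points.

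\begin{Step}
A cyclic cover of threefolds.
\end{Step}

Let $(B,\theta_1,\theta_2)$ be as in Lemma \ref{base}, and let $B_i\to B$ be the $H_i$-torsor with class~$\theta_i$. The surfaces $S_i:=(C_i\times B_i)/H_i$ come with smooth morphisms $f_i:S_i\to B$, obtained by base change from $[C_i/H_i]\to BH_i$. Pulling back yields classes $a$ on $S_1$, $b$ on $S_2$ and $b'$ on $S_{2,k}$. By Lemma \ref{flux}, the classes $f_{1*}(a\,\beta(a))$ and $f_{2*}(b\,\beta(b'))$ on $B_k$ are non-zero multiples of $\rho(\theta_1)$ and $\rho(\theta_2)$. On the threefold $Z':=S_1\times_BS_2$, we get
\begin{equation}
\label{threefold}
\int_{Z'}a\,\beta(a)\,b\,\beta(b')=\pm\int_Bf_{1*}(a\,\beta(a))\cdot f_{2*}(b\,\beta(b'))\neq0.
\end{equation}

Since $H_2$ is commutative, it acts on $S_2$ over $B$. Set $\overline S_2:=S_2/\ell H_2$ and $Z:=S_1\times_B\overline S_2$. The cover $S_2\to\overline S_2$ and its smooth base change $Z'\to Z$ satisfy the hypotheses of Lemma \ref{model}. The branch divisor $D\subset Z$ is the reduced inverse image of $\{P_0,P_1\}$ under $Z\to C_2/H_2=\P^1$. In particular, $b$ is defined on $Z\setminus D$, $b'$ is defined on $(Z\setminus D)_k$, and $a$ is defined on the whole of $Z$.

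\begin{Step}
The variety $X$ and the classes $z$ and $z'$.
\end{Step}

Let $W\to Z$ be given by Lemma \ref{model}. By compatibility with base change, the line bundles $N_j$ on $Z'$ come from $S_2$. Let $\widetilde Z\to Z$ be the $\bmu_\ell$-torsor with class $a$, and let
$$X:=(W\times_Z\widetilde Z)/\bmu_\ell$$
be the quotient by the diagonal action. It is a smooth projective geometrically connected variety of dimension $\ell+2$, and the generic fibre of $X\to Z$ is a Severi--Brauer variety. The group $\bmu_\ell$ acts on $X$ through $W$, with fixed locus $Z'$. Set
$$\cW:=[X/\bmu_\ell]=[(W\times_Z\widetilde Z)/(\bmu_\ell\times\bmu_\ell)]=[W/\bmu_\ell].$$
Let $\alpha,\tau\in H^1(\cW,\bmu_\ell)$ be the classes of the torsors $W\to\cW$ and $X\to\cW$. They satisfy $\alpha=\tau+a$.

Let $\mathcal D\subset\cW$ be the inverse image of $D$. By purity, the obstruction to extending $\alpha\, b\in H^2(\cW\setminus\mathcal D,\bmu_\ell)$ to $\cW$ is its residue on the smooth locus of $\mathcal D$. Up to sign, this is the product of $\alpha$ by the residue of $b$. It is zero, because $\alpha$ vanishes on this smooth locus by Lemma \ref{model} (ii). So $\alpha\,b$ extends to a class $z\in H^2(\cW,\bmu_\ell)$. Likewise, $\alpha\,b'$ extends to a class $z'\in H^2(\cW_k,\Z/\ell)$. We use the same letters for their pull-backs to $X$ and $X_k$.

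\begin{Step}
Localization.
\end{Step}

From now on we work over $k$, with $\Z/\ell$ coefficients. We identify $H^*(\cW)$ with the equivariant cohomology of $X$. The equivariant cohomology of $Z'$ is $H^*(Z')\otimes H^*(B\bmu_\ell)$, and $H^*(B\bmu_\ell)$ is generated by $\tau$ and $t:=\beta(\tau)$. Set
$$Y:=\beta(\alpha)=t+\beta(a),\quad y:=\beta(b'),\quad n_j:=c_1(N_j).$$
The line bundle on $\cW$ associated with $\alpha$ has first Chern class $\epsilon Y$, for a sign $\epsilon$ depending on conventions. By Lemma \ref{model} (iii), the equivariant Euler class of the normal bundle of $i:Z'\to X$ is therefore
$$e=\prod_{j=1}^{\ell-1}(\epsilon jY+n_j).$$
It is the sum of $-t^{\ell-1}$ and of a nilpotent element, so it becomes invertible when $t$ is inverted.

The action on $X\setminus Z'$ is free, so the equivariant cohomology of this open set vanishes in large degrees. For $m\gg0$, we may thus write $t^mz\,Q(z')=i_*\gamma$, and then $t^m\,i^*(z\,Q(z'))=e\,\gamma$. This yields the localization formula of Atiyah and Bott \cite{AB}:
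\begin{equation}
\label{localization}
\int_Xz\,Q(z')=\int_{Z'}\frac{i^*z\cdot Q(i^*z')}{e}\quad\textrm{in }H^*(B\bmu_\ell)[t^{-1}].
\end{equation}

The classes $b$ and $b'$ are defined on all of $Z'$. The classes $i^*z-\alpha b$ and $i^*z'-\alpha b'$ vanish away from the ramification divisor of $Z'\to Z$. By the Gysin sequence,
$$i^*z=\alpha b+\lambda\quad\textrm{and}\quad i^*z'=\alpha b'+\lambda'$$
for some divisor classes $\lambda,\lambda'\in H^2(Z')$. The classes $b$, $b'$ and $n_j$ come from the surface $S_2$, on which $H^5=0$ and $\beta(H^3)=0$. Hence
\begin{equation}
\label{vanishing}
y^2=\beta(b'y)=0\quad\textrm{and}\quad b\,y\,n_j=0.
\end{equation}
As $\beta(\lambda')=0$, the Cartan formula and (\ref{vanishing}) give
$$Q(i^*z')=\beta P^1(Yb'-\alpha y)=Y^\ell y-Yy^\ell=Y^\ell y.$$
(For $\ell=2$, use that $\beta P^1=\Sq^3$ is the square on classes of degree $3$.)

The term $\lambda\,Y^\ell y/e$ is a Laurent polynomial in $t$. Each of its coefficients is the product of $y$, which is the reduction of a torsion class, by the reduction of an integral class. So this term contributes zero to (\ref{localization}). For the other term, (\ref{vanishing}) shows that $b\,y\,e=-b\,y\,Y^{\ell-1}$, hence that $\alpha\,b\,Y^\ell y/e=-\alpha\,b\,y\,Y$. We conclude that
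$$\int_Xz\,Q(z')=-\int_{Z'}(\tau+a)\,b\,y\,(t+\beta(a))=-\int_{Z'}a\,\beta(a)\,b\,\beta(b'),$$
which is non-zero by (\ref{threefold}).
\end{proof}

\subsection{Non-algebraic classes}

\begin{thm}
\label{thmB}
Let $X$ be the variety of dimension $\ell+2$ over $\F_p$ of Proposition~\ref{pairing}. For every finite field $\F\subset\oF$, the kernel of $H^4(X_\F,\Z_\ell(2))\to H^4(X_{\oF},\Z_\ell(2))$ contains a non-algebraic class of order $\ell$. Moreover, $H^3_{\nr}(X_\F,\Q_\ell/\Z_\ell(2))\neq0$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{criterion} applied to $X_\F$. It implies the second, because the torsion subgroup of the cokernel of $\CH^2(X_\F)\otimes\Z_\ell\to H^4(X_\F,\Z_\ell(2))$ is a quotient of $H^3_{\nr}(X_\F,\Q_\ell/\Z_\ell(2))$ by \cite[Th\'eor\`eme 2.2]{CTK}.
\end{proof}

To obtain a torsion class over $\oF$, we multiply by an elliptic curve, as in \cite[\S4.1]{Benoist}.

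\begin{thm}
\label{thmC}
There exists a smooth projective variety $Y$ of dimension $\ell+3$ over $\oF$ with a non-algebraic class of order $\ell$ in $H^4(Y,\Z_\ell(2))$.
\end{thm}

\begin{proof}
Let $X$ and $z'$ be as in Proposition \ref{pairing}, and let $\sigma\in H^3(X_k,\Z_\ell)$ be the integral Bockstein of $z'$. Let $E$ be an elliptic curve over $k$, and choose $\theta\in H^1(E,\Z_\ell)$ with $\rho(\theta)\neq0$. On $Y:=X_k\times E$, the class $x:=\sigma\times\theta$ is killed by $\ell$. The Cartan and K\"unneth formulas give $\beta P^1\rho(x)=Q(z')\times\rho(\theta)\neq0$. Odd degree Steenrod operations kill algebraic classes over $k$ \cite[Corollary 3.9]{Benoist}, so $x$ is not algebraic.
\end{proof}

\begin{thebibliography}{AGPP08}

\bibitem[AGPP08]{AGPP} A.~Adem, J.~Ge, J.~Pan and N.~Petrosyan, \emph{Compatible actions and cohomology of crystallographic groups}, J. Algebra \textbf{320} (2008), 341--353.

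\bibitem[Ant16]{Antieau} B.~Antieau, \emph{On the integral Tate conjecture for finite fields and representation theory}, Algebr. Geom. \textbf{3} (2016), 138--149.

\bibitem[Art82]{Artin} M.~Artin, \emph{Left ideals in maximal orders}, in Brauer groups in ring theory and algebraic geometry, Lecture Notes in Math. \textbf{917}, Springer, 1982, 182--193.

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972), 75--95.

\bibitem[AB84]{AB} M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[AH62]{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem[Ben22]{Benoist} O.~Benoist, \emph{Steenrod operations and algebraic classes}, arXiv:2209.03685.

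\bibitem[BO21]{BO} O.~Benoist and J.~C.~Ottem, \emph{Two coniveau filtrations}, Duke Math. J. \textbf{170} (2021), 2719--2753.

\bibitem[CTK13]{CTK} J.-L.~Colliot-Th\'el\`ene and B.~Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory \textbf{11} (2013), 1--53.

\bibitem[CTS10]{CTS} J.-L.~Colliot-Th\'el\`ene and T.~Szamuely, \emph{Autour de la conjecture de Tate \`a coefficients $\Z_\ell$ pour les vari\'et\'es sur les corps finis}, in The geometry of algebraic cycles, Clay Math. Proc. \textbf{9}, Amer. Math. Soc., 2010, 83--98.

\bibitem[dJP22]{dJP} A.~J.~de Jong and A.~Perry, \emph{The period-index problem and Hodge theory}, arXiv:2212.12971.

\bibitem[Hot22]{Hotchkiss} J.~Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, preprint, 2022.

\bibitem[Kam15]{Kameko} M.~Kameko, \emph{On the integral Tate conjecture over finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 531--546.

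\bibitem[Kre03]{Kresch} A.~Kresch, \emph{Hodge-theoretic obstruction to the existence of quaternion algebras}, Bull. London Math. Soc. \textbf{35} (2003), 109--116.

\bibitem[Men19]{Menet} G.~Menet, \emph{Integral cohomology of quotients via toric geometry}, arXiv:1908.05953.

\bibitem[PS10]{PS} R.~Parimala and V.~Suresh, \emph{Degree three cohomology of function fields of surfaces}, arXiv:1012.5367.

\bibitem[Pir11]{Pirutka} A.~Pirutka, \emph{Cohomologie non ramifi\'ee en degr\'e trois d'une vari\'et\'e de Severi--Brauer}, arXiv:1101.2625.

\bibitem[PY14]{PY} A.~Pirutka and N.~Yagita, \emph{Note on the counterexamples for the integral Tate conjecture over finite fields}, arXiv:1401.1620.

\bibitem[Poo04]{Poonen1} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

\bibitem[Poo08]{Poonen2} B.~Poonen, \emph{Smooth hypersurface sections containing a given subscheme over a finite field}, Math. Res. Lett. \textbf{15} (2008), 265--271.

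\bibitem[SS22]{SS} F.~Scavia and F.~Suzuki, \emph{Non-algebraic geometrically trivial cohomology classes over finite fields}, arXiv:2206.12732.

\bibitem[Sch98]{Schoen} C.~Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. \textbf{311} (1998), 493--500.

\bibitem[Tat66]{Tate} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\end{thebibliography}

\end{document}
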